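\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\colim}{colim}
\newcommand{\Cech}{\check{C}}
\newcommand{\CechH}{\check{C}H}
\newcommand{\Fp}{\mathbb{F}_{p}}
\newcommand{\bt}{\bullet}
\newcommand{\bc}[1]{\langle #1\rangle}

\begin{document}

\title[The local cohomology spectral sequence for $BP_{*}L_{n}X$]
{An elementary proof of the local cohomology spectral sequence for
$BP_{*}L_{n}X$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
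Hovey and Strickland computed the derived functors of chromatic
localization on $BP_{*}BP$-comodules, and showed that they form the
$E_{2}$-term of a spectral sequence of comodules converging to
$BP_{*}(L_{n}X)$.  We give a short proof of both results.  The
computation reduces to flat base change.  The spectral sequence comes
from the canonical $v_{n}^{-1}BP$-Adams tower, and we deduce its
convergence from the vanishing line at $E_{2}$, without using the
nilpotence theorem or the smash product theorem.
\end{abstract}

\maketitle

\section*{Introduction}

Fix a prime $p$.  Chromatic homotopy theory studies a spectrum $X$
through its Bousfield localizations $L_{n}X$ with respect to the
Johnson--Wilson theories $E(n)$, or equivalently with respect to
$v_{n}^{-1}BP$.  Here
\[
BP_{*}=\mathbb{Z}_{(p)}[v_{1},v_{2},\dotsc],\qquad |v_{i}|=2(p^{i}-1),
\]
and we write $v_{0}=p$ and $I_{k}=(v_{0},\dotsc,v_{k-1})$.  It is
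natural to ask how $BP_{*}(L_{n}X)$ can be computed from $BP_{*}X$.

Hovey and Strickland answered this question in~\cite{HS-local}.  They
use a functor on $BP_{*}BP$-comodules, also called $L_{n}$, which they
introduced in~\cite{HS-comod}: it is localization away from the
$v_{n}$-torsion comodules.  Write $L_{n}^{i}$ for its right derived
functors.  The purpose of this paper is to give a simpler proof of their
two main theorems.

\begin{main}\label{main-A}
For each spectrum $X$ there is a spectral sequence, natural in $X$, with
\[
E_{2}^{s,t}\cong (L_{n}^{s}BP_{*}X)_{t},\qquad
d_{r}\colon E_{r}^{s,t}\to E_{r}^{s+r,t+r-1},
\]
whose convergence to $BP_{t-s}(L_{n}X)$ is both conditional and strong.
Each $E_{r}^{s,*}$ is a $BP_{*}BP$-comodule and each $d_{r}$ is a
comodule map.  The image of $BP_{*}X$ in $E_{2}^{0,*}=L_{n}BP_{*}X$
consists of permanent cycles.
\end{main}

The second theorem describes the $E_{2}$-term using the \v{C}ech
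cohomology $\CechH^{*}_{I_{n+1}}$ of $BP_{*}$-modules.

\begin{main}\label{main-B}
The following hold for every $BP_{*}BP$-comodule $M$.
\begin{enumerate}
\item There are natural isomorphisms
$L_{n}^{i}M\cong\CechH^{i}_{I_{n+1}}M$.
\item $L_{n}^{i}M$ vanishes when $i>n$.
\item $L_{n}^{i}M$ is $I_{n+1}$-torsion when $i>0$.
\item If one of $v_{0},\dotsc,v_{n}$ acts invertibly on $M$, then
$L_{n}M=M$ and the higher derived functors vanish on $M$.
\item For $k<n$, the only nonzero comodules $L_{n}^{i}(BP_{*}/I_{k})$ are
\[
L_{n}(BP_{*}/I_{k})=BP_{*}/I_{k},\qquad
L_{n}^{n-k}(BP_{*}/I_{k})=BP_{*}/(I_{k},v_{k}^{\infty},\dotsc,v_{n}^{\infty}).
\]
\item The only nonzero comodule $L_{n}^{i}(BP_{*}/I_{n})$ is
$L_{n}(BP_{*}/I_{n})=v_{n}^{-1}BP_{*}/I_{n}$.  For $n=0$ this is
$BP_{*}\otimes\mathbb{Q}$.
\item For $k>n$, every $L_{n}^{i}(BP_{*}/I_{k})$ is zero.
\item Each $L_{n}^{i}$ preserves filtered colimits and direct sums, and
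$L_{n}$ preserves finite limits.
\end{enumerate}
\end{main}

We have corrected two slips in the statements in the arXiv version
of~\cite{HS-local}.  The target of $d_{r}$ is misprinted there, and
part~(8) asserts preservation of finite limits for all $i$.  The latter
is false: for $n>0$, part~(5) shows that $L_{n}^{n}$ does not preserve
the monomorphism $p\colon BP_{*}\to BP_{*}$.

The original proof develops a structure theory for injective comodules,
realizes injective resolutions by spectra following
Devinatz~\cite{Devinatz}, and obtains convergence from a uniform
vanishing line in the $E(n)$-based Adams spectral
sequence~\cite[Proposition~6.5]{HS-memoir}.  That vanishing line rests on
the theorem of Hopkins and Ravenel that $E(n)$-local spectra are
$E(n)$-nilpotent~\cite[Chapter~8]{Rav-orange}, and hence on the
nilpotence theorem.  Greenlees and May~\cite{GM} had earlier built a
similar spectral sequence for $MU$ using structured module spectra, but
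their construction does not provide comodule structures.

The closest work to ours is that of Barthel, Heard and
Valenzuela~\cite{BHV}.  They compare local cohomology of comodules and of
modules over more general Hopf algebroids, a subject also studied by
Sitte~\cite{Sitte}.  They observe in~\cite[Section~7]{BHV} that the
Hovey--Strickland spectral sequence is a special case of an Adams
spectral sequence.  We too use an Adams tower, and we claim no novelty
for that idea.  However, quoting the general theory of the $E(n)$-based
Adams spectral sequence gives an $E_{2}$-term expressed through
$E(n)_{*}E(n)$-comodules, and leaves convergence to the Hopkins--Ravenel
theorem.

We need neither of these.  A single base change isomorphism proves
Theorem~\ref{main-B}(1) and also identifies the $E_{2}$-term.  The main
new step is the proof of convergence.  Because $E_{2}^{s,*}=0$ for $s>n$,
the $BP$-homology of the Adams tower is essentially constant, and its
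limit is an $I_{n+1}$-torsion module.  Coning off $v_{0},\dotsc,v_{n}$
kills the tower, but it cannot kill a nonzero torsion module.  So the
limit is zero.  The chromatic facts that we quote are stated at the start
of Sections~\ref{sec-injective} and~\ref{sec-convergence}.  The deepest
is Mitchell's theorem that finite spectra of each type exist, and none
depends on the nilpotence theorem.

\section{Local cohomology and injective comodules}\label{sec-injective}

The aim of this section is to show that injective comodules have no
higher local cohomology.

Throughout, $n\geq 0$ is fixed, $A=BP_{*}$, $\Gamma=BP_{*}BP$ and
$I=I_{n+1}$.  Modules and comodules are graded, and tensor products are
over $A$.  A module is \textbf{torsion} if each element is killed by a
power of $I$.  We use two classical facts.
\begin{itemize}
\item $\Gamma$ is flat over $A$ on both sides, and $I$ is invariant,
meaning that $\eta_{L}(I)\Gamma=\eta_{R}(I)\Gamma$
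\cite[Chapter~4]{Rav-green}.
\item In a comodule, a $v_{k}$-torsion element is $v_{k-1}$-torsion
\cite[Theorem~0.1]{JY}.  Thus a comodule $M$ is torsion if and only if
$v_{n}^{-1}M=0$.
\end{itemize}

We recall the definitions from~\cite{GM}.  Let
\[
K=\bigotimes_{i=0}^{n}\,(A\to v_{i}^{-1}A),
\]
a complex of flat modules in degrees $0,\dotsc,n+1$ with $K^{0}=A$.  Let
$\Cech$ be the complex $K^{1}\to\dotsb\to K^{n+1}$, placed in degrees
$0,\dotsc,n$.  For a module $N$, put $H_{I}^{*}N=H^{*}(K\otimes N)$ and
$\CechH_{I}^{*}N=H^{*}(\Cech\otimes N)$.  Both take short exact sequences
to long exact sequences, and $H_{I}^{0}N$ is the largest torsion
submodule of $N$.  From the definitions we have
\begin{equation}\label{eq-cech}
\begin{gathered}
0\to H_{I}^{0}N\to N\to\CechH_{I}^{0}N\to H_{I}^{1}N\to 0
\quad\text{exact},\\
\CechH_{I}^{s}N\cong H_{I}^{s+1}N\quad\text{for } s>0.
\end{gathered}
\end{equation}
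The next lemma is standard.

\begin{lemma}\label{lem-basic}
\leavevmode
\begin{enumerate}
\item[(a)] If $N$ is torsion, then $\CechH_{I}^{*}N=0$, and $H_{I}^{*}N$
is $N$ in degree $0$.
\item[(b)] If some $v_{i}$ with $i\leq n$ acts invertibly on $N$, then
$H_{I}^{*}N=0$.
\item[(c)] Every $H_{I}^{s}N$ is torsion.
\item[(d)] Over any commutative ring, the local cohomology defined as
above by a finite sequence of elements depends only on the ideal that
they generate.
\end{enumerate}
\end{lemma}

\begin{proof}
In case~(a) we have $\Cech\otimes N=0$.  In case~(b) the complex
$N\to v_{i}^{-1}N$ is contractible, hence so is $K\otimes N$.  For~(c),
note that $v_{i}^{-1}H_{I}^{*}N=H_{I}^{*}(v_{i}^{-1}N)=0$.  These
arguments apply to any ring and any finite sequence.  For~(d), adjoin to
the sequence an element $y$ of the ideal.  The new complex maps onto the
old complex $K\otimes N$, with kernel a shift of $y^{-1}(K\otimes N)$,
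and this is acyclic by~(c).  Now compare two generating sequences with
their concatenation.
\end{proof}

As usual, $\Gamma\otimes N$ is formed using $\eta_{R}$ and is regarded as
an $A$-module using $\eta_{L}$.

\begin{lemma}\label{lem-base-change}
For every $A$-module $N$ we have
$H_{I}^{*}(\Gamma\otimes N)\cong\Gamma\otimes H_{I}^{*}N$.
\end{lemma}

\begin{proof}
The left side is the local cohomology of the $\Gamma$-module
$\Gamma\otimes N$ for the sequence of elements $\eta_{L}(v_{i})$.  Since
$I$ is invariant, Lemma~\ref{lem-basic}(d) lets us use the elements
$\eta_{R}(v_{i})$ instead.  The resulting complex is
$\Gamma\otimes(K\otimes N)$, and $\Gamma$ is flat.
\end{proof}

In degree zero this says that the torsion submodule of $\Gamma\otimes N$
is $\Gamma\otimes H_{I}^{0}N$.  A coaction is $A$-linear, so it follows
that $H_{I}^{0}M$ is a subcomodule of any comodule $M$.

\begin{proposition}\label{prop-injective}
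If $J$ is an injective comodule, then $H_{I}^{s}J=0$ for $s>0$.
\end{proposition}

\begin{proof}
Embed the module $J$ in an injective module $N$.  The comodule
monomorphism $J\to\Gamma\otimes J\to\Gamma\otimes N$ splits, so by
Lemma~\ref{lem-base-change} it is enough to show that $H_{I}^{s}N=0$ for
$s>0$.  The Koszul complex $Q_{r}$ of the regular sequence
$v_{0}^{r},\dotsc,v_{n}^{r}$ is a free resolution of
$A/(v_{0}^{r},\dotsc,v_{n}^{r})$, and
$K\otimes N=\colim_{r}\Hom_{A}^{*}(Q_{r},N)$.  As $N$ is injective, these
complexes are exact in positive degrees.
\end{proof}

\section{The derived functors of $L_{n}$}\label{sec-derived}

In this section we prove Theorem~\ref{main-B}.  We first recall the
definition of $L_{n}$.  A comodule $N$ is \textbf{local} if
$\Hom_{\Gamma}(T,N)=\Ext^{1}_{\Gamma}(T,N)=0$ for all torsion comodules
$T$.  The localization $M\to L_{n}M$ is the essentially unique map to a
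local comodule whose kernel and cokernel are torsion.  By the general
theory of localization in Grothendieck
categories~\cite[Chapter~III]{Gabriel}, it exists and defines a left
exact functor.

\begin{theorem}\label{thm-comparison}
For comodules $M$ there are natural isomorphisms
$L_{n}^{s}M\cong\CechH_{I}^{s}M$.  When $s=0$ the isomorphism respects
the maps from $M$.
\end{theorem}

\begin{proof}
Let $J$ be an injective comodule and put $J'=J/H_{I}^{0}J$.  By
Proposition~\ref{prop-injective} and Lemma~\ref{lem-basic}(a), the
inclusion $H_{I}^{0}J\to J$ induces an isomorphism on $H_{I}^{*}$, so
$H_{I}^{*}J'=0$.  We claim that $J'$ is local.  It has no torsion, so it
receives no nonzero map from a torsion comodule $T$.  Given an extension
of comodules $0\to J'\to N\to T\to 0$, the long exact sequence shows that
the subcomodule $H_{I}^{0}N$ maps isomorphically to $T$, so the extension
splits.  This proves the claim, and hence $L_{n}J=J'$.

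By~\eqref{eq-cech} and Proposition~\ref{prop-injective}, we also have
$\CechH_{I}^{0}J=J'$ and $\CechH_{I}^{s}J=0$ for $s>0$.  Thus an
injective resolution $J^{\bt}$ of the comodule $M$ is a
$\CechH_{I}^{*}$-acyclic resolution of the underlying module, and
\[
\CechH_{I}^{s}M\cong H^{s}(\CechH_{I}^{0}J^{\bt})
=H^{s}(L_{n}J^{\bt})=L_{n}^{s}M.\qedhere
\]
\end{proof}

This is part~(1) of Theorem~\ref{main-B}.  Combining it
with~\eqref{eq-cech} and Lemma~\ref{lem-basic}(a) gives the following.

\begin{corollary}\label{cor-acyclic}
Let $M$ be a comodule.
\begin{enumerate}
\item[(a)] If $M$ is torsion, then $L_{n}^{s}M=0$ for all $s\geq 0$.
\item[(b)] If $H_{I}^{*}M=0$, then $M\to L_{n}M$ is an isomorphism and
$L_{n}^{s}M=0$ for $s>0$.
\end{enumerate}
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{main-B}, parts (2)--(8)]
Part~(2) holds because $\Cech$ lies in degrees $0,\dotsc,n$.  Part~(3)
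follows from~\eqref{eq-cech} and Lemma~\ref{lem-basic}(c).  Part~(4)
follows from Lemma~\ref{lem-basic}(b) and Corollary~\ref{cor-acyclic}(b),
and part~(7) from Corollary~\ref{cor-acyclic}(a).  For part~(8), colimits
of comodules are computed on underlying modules, $\CechH_{I}^{*}$
preserves filtered colimits and direct sums, and $L_{n}$ is left exact.

For parts~(5) and~(6) we follow~\cite{HS-local} in using the chromatic
resolution of~\cite{MRW}.  This is the exact sequence of comodules
\[
0\to A/I_{k}\to M^{k}\to M^{k+1}\to\dotsb,\qquad
M^{j}=v_{j}^{-1}A/(I_{k},v_{k}^{\infty},\dotsc,v_{j-1}^{\infty}).
\]
Part~(4) applies to $M^{j}$ for $j\leq n$, and $M^{j}$ is torsion for
$j>n$.  So the resolution is $L_{n}$-acyclic, and $L_{n}^{*}(A/I_{k})$ is
the cohomology of $M^{k}\to\dotsb\to M^{n}$.  For $k=n$ this is $M^{n}$.
For $k<n$ it is $A/I_{k}$ in degree $0$ and
$A/(I_{k},v_{k}^{\infty},\dotsc,v_{n}^{\infty})$ in degree $n-k$.
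\end{proof}

\section{The spectral sequence}\label{sec-spectral}

We now prove all of Theorem~\ref{main-A} apart from convergence.

Put $V=v_{n}^{-1}BP$.  This is a ring spectrum with
$V_{*}Z=v_{n}^{-1}BP_{*}Z$, and $X\to L_{n}X$ is a $V_{*}$-isomorphism.
Let $\overline{V}$ be the fiber of the unit $S^{0}\to V$, and put
$Y_{s}=\overline{V}^{\wedge s}\wedge L_{n}X$.  We have cofiber sequences
\[
Y_{s+1}\xrightarrow{g_{s}}Y_{s}\to V\wedge Y_{s}\to\Sigma Y_{s+1}
\qquad(s\geq 0).
\]
Applying $BP_{*}$ gives an exact couple with
\[
D_{1}^{s,t}=BP_{t-s}Y_{s},\qquad E_{1}^{s,t}=BP_{t-s}(V\wedge Y_{s}).
\]
It is an exact couple of comodules, and it is a functor of $X$.  Its
spectral sequence is therefore a natural spectral sequence of comodules,
with $d_{r}\colon E_{r}^{s,t}\to E_{r}^{s+r,t+r-1}$.  Write $G^{\bt}$ for
the complex $(E_{1}^{\bt,*},d_{1})$.  It has an augmentation
$BP_{*}X\to BP_{*}Y_{0}\to G^{0}$.

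\begin{lemma}\label{lem-E1}
\leavevmode
\begin{enumerate}
\item[(a)] $H_{I}^{*}G^{s}=0$ for all $s$.
\item[(b)] The image $T_{s}$ of $BP_{*}g_{s}$ is torsion.
\item[(c)] The complex $0\to BP_{*}X\to G^{0}\to G^{1}\to\dotsb$ has
torsion cohomology.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\Gamma$ is flat and $V\wedge Y_{s}$ is a $BP$-module spectrum, we
have $BP_{*}(V\wedge Y_{s})\cong\Gamma\otimes V_{*}Y_{s}$.  The element
$v_{n}$ acts invertibly on $V_{*}Y_{s}$, so~(a) follows from
Lemmas~\ref{lem-basic}(b) and~\ref{lem-base-change}.

The product on $V$ splits the map
$V\wedge Y_{s}\to V\wedge V\wedge Y_{s}$, so $V_{*}g_{s}=0$.  Thus
$v_{n}^{-1}T_{s}=0$, which proves~(b).  It also follows that inverting
$v_{n}$ breaks the exact couple into short exact sequences
\[
0\to v_{n}^{-1}D_{1}^{s,*}\to v_{n}^{-1}G^{s}\to
v_{n}^{-1}D_{1}^{s+1,*}\to 0.
\]
Splicing these and using $V_{*}X\cong V_{*}Y_{0}$, we see that the
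complex in~(c) becomes exact when $v_{n}$ is inverted.  Its cohomology
comodules are therefore torsion.
\end{proof}

\begin{theorem}\label{thm-E2}
There are natural isomorphisms of comodules
$E_{2}^{s,*}\cong L_{n}^{s}BP_{*}X$.  The image of
$BP_{*}X\to L_{n}BP_{*}X\cong E_{2}^{0,*}$ consists of permanent cycles.
\end{theorem}

\begin{proof}
Let $\mathbf{R}L_{n}$ be the total derived functor of $L_{n}$ on bounded
below complexes of comodules, and consider the natural maps
\[
\mathbf{R}L_{n}(BP_{*}X)\to\mathbf{R}L_{n}(G^{\bt})\leftarrow G^{\bt}.
\]
The cone $C$ of $BP_{*}X\to G^{\bt}$ has torsion cohomology by
Lemma~\ref{lem-E1}(c).  By Corollary~\ref{cor-acyclic}(a), the
hypercohomology spectral sequence
$L_{n}^{a}H^{b}C\Rightarrow H^{a+b}\mathbf{R}L_{n}C$ is zero, so the
first map is a quasi-isomorphism.  So is the second, because each $G^{s}$
is local and $L_{n}$-acyclic by Lemma~\ref{lem-E1}(a) and
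Corollary~\ref{cor-acyclic}(b).  Taking cohomology gives the
isomorphisms.

Both maps respect the maps from $BP_{*}X$, so the localization
$BP_{*}X\to L_{n}BP_{*}X$ corresponds to the augmentation.  This factors
through $D_{1}^{0,*}$, and in any exact couple the image of
$D_{1}\to E_{1}$ consists of permanent cycles.
\end{proof}

\section{Convergence}\label{sec-convergence}

It remains to prove convergence.  We use the following facts, in which
$K(j)$ is Morava $K$-theory and $\bc{Z}$ is the Bousfield class of $Z$.
\begin{enumerate}
\item[(i)] There are $BP$-module spectra $P(k)$ with $P(0)=BP$ and
$P(k)_{*}=A/I_{k}$.  They have unital products, and there are natural
long exact sequences of $A$-modules
\[
\dotsb\to P(k)_{*}Z\xrightarrow{v_{k}}P(k)_{*}Z\to P(k+1)_{*}Z\to\dotsb.
\]
See~\cite{JW}, and~\cite{Strickland} for the products.
\item[(ii)] We have
$\bc{V}=\bc{E(n)}=\bc{K(0)}\vee\dotsb\vee\bc{K(n)}$ and
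$\bc{P(j)}=\bc{K(j)}\vee\bc{P(j+1)}$ \cite[Theorem~2.1]{Rav-loc}.
\item[(iii)] There is a finite $p$-local spectrum $F$ such that
$K(j)_{*}F=0$ exactly when $j\leq n$.  See~\cite{Mitchell}, together
with~\cite[Theorem~2.11]{Rav-loc}.
\end{enumerate}

The first lemma is well known.  It follows at once from the smash product
theorem, and it is closely related to Ravenel's localization
theorem~\cite{Rav-geom}, \cite[Theorem~7.5.2]{Rav-orange}.  We prove it
directly, by the standard device of smashing with $F$.

\begin{lemma}\label{lem-P}
If $Y$ is $E(n)$-local, then $P(n+1)\wedge Y=0$.
\end{lemma}

\begin{proof}
The spectrum $F\wedge Y$ is $E(n)$-local because $F$ is finite, and it is
$E(n)$-acyclic because $F$ is.  So $F\wedge Y=0$.  The K\"unneth theorem
then gives $K(j)\wedge Y=0$ for all $j>n$.  By~(ii), it is now enough to
show that $P(m)\wedge Y=0$ for some $m>n$.

Suspend $F$ so that its lowest nonzero homotopy group is $\pi_{0}F$.
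This group maps onto $\Fp$, so the unit of $H\Fp$ factors as
$S^{0}\to F\to H\Fp$.  The fiber of $P(m)\to H\Fp$ has homotopy only in
degrees at least $2p^{m}-2$, so for large $m$ the map $F\to H\Fp$ lifts
to $P(m)$.  The unit of $P(m)$ then factors through $F$.  Using the
product, we see that $P(m)$ is a retract of $P(m)\wedge F$.  Hence
$P(m)\wedge Y$ is a retract of $P(m)\wedge F\wedge Y=0$.
\end{proof}

We regard towers $N_{0}\leftarrow N_{1}\leftarrow\dotsb$ of graded
$A$-modules as objects of the pro-category.  This category is abelian,
levelwise exact sequences are exact in it, and $\lim$ and $\lim^{1}$ are
invariant under pro-isomorphism; see~\cite[Appendix]{AM}
and~\cite[Chapter~III]{BK}.  Call $N_{\bt}$ \textbf{essentially constant}
if the map to it from the constant tower on $\lim N_{\bt}$ is a
pro-isomorphism.  Such a tower has $\lim^{1}N_{\bt}=0$.

\begin{proposition}\label{prop-nakayama}
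Let $Z_{\bt}$ be a tower of spectra with $P(n+1)_{*}Z_{s}=0$ for all $s$.
If $BP_{*}Z_{\bt}$ is essentially constant and its limit is torsion, then
this limit is zero.
\end{proposition}

\begin{proof}
Put $W_{k}=\lim_{s}P(k)_{*}Z_{s}$.  Suppose that $P(k)_{*}Z_{\bt}$ is
essentially constant and $W_{k}$ is torsion, as is the case for $k=0$.
The kernel and cokernel of $v_{k}$ on this tower are then essentially
constant, and their limits are the kernel and cokernel of $v_{k}$ on
$W_{k}$.  Ignoring shifts of degree, (i) gives an exact sequence of
towers
\[
0\to\coker v_{k}\to P(k+1)_{*}Z_{\bt}\to\ker v_{k}\to 0.
\]
The first tower has vanishing $\lim^{1}$, so the limits form an exact
sequence
\begin{equation}\label{eq-limits}
0\to W_{k}/v_{k}W_{k}\to W_{k+1}\to\ker(v_{k}\colon W_{k}\to W_{k})\to 0.
\end{equation}
Thus $W_{k+1}$ is torsion, and the five lemma in the pro-category shows
that $P(k+1)_{*}Z_{\bt}$ is essentially constant.  By induction, every
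$W_{k}$ is torsion and~\eqref{eq-limits} holds for every $k$.

For $k\leq n$, the element $v_{k}$ has nonzero kernel on any nonzero
torsion module.  So if $W_{0}\neq 0$, then~\eqref{eq-limits} shows in
turn that $W_{1},\dotsc,W_{n+1}$ are nonzero.  But $W_{n+1}=0$ by
hypothesis.
\end{proof}

\begin{theorem}\label{thm-zero}
The map $BP_{*}g_{s}\colon BP_{*}Y_{s+1}\to BP_{*}Y_{s}$ is zero for all
$s\geq n$.
\end{theorem}

\begin{proof}
The images $T_{s}$ of these maps form the $D$-term of the derived couple,
so we have exact sequences
\[
E_{2}^{s,*}\to T_{s+1}\to T_{s}\to E_{2}^{s+1,*}.
\]
By Theorems~\ref{thm-E2} and~\ref{main-B}(2), $E_{2}^{s,*}=0$ for $s>n$.
Hence $T_{s+1}\to T_{s}$ is bijective for $s>n$ and surjective for $s=n$.
The inclusion $T_{\bt}\to BP_{*}Y_{\bt}$ is a pro-isomorphism, since all
the maps in the quotient tower are zero.  So $BP_{*}Y_{\bt}$ is
essentially constant with limit $T_{n+1}$, and this is torsion by
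Lemma~\ref{lem-E1}(b).  Lemma~\ref{lem-P} gives
\[
P(n+1)\wedge Y_{s}\simeq\overline{V}^{\wedge s}\wedge P(n+1)\wedge L_{n}X=0.
\]
Proposition~\ref{prop-nakayama} now shows that $T_{n+1}=0$, and therefore
$T_{s}=0$ for all $s\geq n$.
\end{proof}

Theorem~\ref{main-A} follows from Theorem~\ref{thm-E2} and the next
corollary.

\begin{corollary}\label{cor-convergence}
The spectral sequence of Section~\ref{sec-spectral} converges to
$BP_{*}(L_{n}X)$, conditionally and strongly in the sense
of~\cite{Boardman}.
\end{corollary}

\begin{proof}
Theorem~\ref{thm-zero} gives
$\lim_{s}BP_{*}Y_{s}=\lim^{1}_{s}BP_{*}Y_{s}=0$, which is conditional
convergence.  It also shows that the filtration of $BP_{*}(L_{n}X)$ by
the subcomodules
\[
\mathcal{F}^{s}=\operatorname{im}(BP_{*}Y_{s}\to BP_{*}Y_{0})
\]
has $\mathcal{F}^{n+1}=0$.  Finally, an element of $E_{1}^{s,*}$ is an
infinite cycle exactly when its image in $BP_{*}Y_{s+1}$ lifts
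arbitrarily far up the tower.  By Theorem~\ref{thm-zero} this happens
only when that image is zero.  So the infinite cycles are the image of
$BP_{*}Y_{s}$, and the exact couple identifies $E_{\infty}^{s,*}$ with
$\mathcal{F}^{s}/\mathcal{F}^{s+1}$, as comodules.
\end{proof}

\begin{remark}
Hovey and Strickland also give a spectral sequence for the fiber $C_{n}X$
of $X\to L_{n}X$.  To obtain one here, use the tower
\[
C_{n}X\leftarrow\Sigma^{-1}Y_{0}\leftarrow\Sigma^{-1}Y_{1}\leftarrow\dotsb.
\]
Its $E_{1}$-term is the complex of Lemma~\ref{lem-E1}(c), whose
cohomology is $H_{I}^{*}(BP_{*}X)$ by~\eqref{eq-cech} and
Theorems~\ref{thm-comparison} and~\ref{thm-E2}.  The proof of
Corollary~\ref{cor-convergence} shows that it converges to
$BP_{*}(C_{n}X)$.
\end{remark}

As an illustration, take $X=S^{0}$ and $n>0$, as in~\cite{HS-local}.  By
Theorem~\ref{main-B}(5), the $E_{2}$-term is $BP_{*}$ in filtration $0$
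and $BP_{*}/(v_{0}^{\infty},\dotsc,v_{n}^{\infty})$ in filtration $n$.
All of filtration $0$ comes from $BP_{*}S^{0}$, so there are no
differentials and the extension splits.  The result is Ravenel's
formula~\cite[Theorem~6.2]{Rav-loc}
\[
BP_{*}(L_{n}S^{0})\cong BP_{*}\oplus
\Sigma^{-n}BP_{*}/(v_{0}^{\infty},\dotsc,v_{n}^{\infty}).
\]

\end{document}
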